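\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Hawking radiation as a quantum field and black hole back reaction - The exact entanglement rate in a quantum geometrodynamical model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the late time entanglement between a black hole and its Hawking radiation in a model with the indefinite kinetic term of the Wheeler-DeWitt equation. Earlier studies kept one radiation mode and a quadratic potential, and found a rise and fall of the entropy resembling the Page curve. We allow an arbitrary radiation spectrum and prove that the von Neumann entropy is $S(t)=ht+o(t)$ for every pure state with a finite mean number of quanta. The rate $h$ is obtained exactly, with a necessary and sufficient condition for it to vanish. For a massless field with a short memory time, we prove that the same law, with the same rate $h>0$, holds when the black hole potential contains wells and barriers, however weak the back reaction. The Page-like curve is therefore a recurrence of the single mode truncation, and it is lost when the radiation is such a field.
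\end{abstract}
\maketitle

\section{Introduction}

Hawking's calculation suggests that an evaporating black hole turns pure states into mixed ones \cite{Hawking}. If the process is instead unitary and complete, the entanglement entropy of the radiation must grow and then return to zero, following the Page curve \cite{Page}. This curve has been obtained from the gravitational path integral \cite{Review}, and one would like to see it emerge from a Hamiltonian evolution in canonical quantum gravity.

Kiefer, Marto and Moniz \cite{KMM} proposed a simple setting for this question. The black hole is an oscillator with a negative kinetic term, the radiation is an ordinary oscillator, and a bilinear coupling represents the back reaction. They expected the main effects to come from the negative sign, whatever the details of the potential. Marto \cite{Marto} estimated the Wehrl entropy of this model numerically, for one coupling and one Gaussian state, and found a rise and fall suggestive of the Page curve. He left open the behaviour of the von Neumann entropy and of the squeezing, as well as the extension to more realistic models and to a functional Schr\"odinger equation. More recently, Bayenat and Vakili \cite{BV} computed the von Neumann entropy in a closely related quadratic model with two modes, and again found oscillations resembling the Page curve.

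Other results point in a different direction. A negative energy oscillator in a bath is Glauber's model of an amplifier \cite{Glauber}, and instabilities are expected to produce entropy at a constant rate \cite{ZP}. For quadratic Hamiltonians with finitely many modes, the linear growth was proved in \cite{BHY} for Gaussian states and by De Palma and Hackl \cite{DPH} for general states. These theorems cover neither a continuum of modes nor an anharmonic potential. The second restriction matters, because a potential well might trap the system, and some nonlinear quantum systems with a negative kinetic term are indeed stable \cite{Deffayet}. For an ordinary oscillator coupled to a field, anharmonic potentials have been treated by Dyson series \cite{Maassen,Spohn}. That method needs a perturbation so small that the potential stays convex, as discussed in \cite{MB}.

In this work we find the exact growth rate of the von Neumann entropy in two situations. The first is the quadratic potential with any radiation spectrum and any coupling strength. The second, which is the main new step, is an anharmonic potential coupled to a massless field. The anharmonic part must be small compared with the ultraviolet cutoff, but it may be arbitrarily large compared with the coupling and with the frequency of the black hole oscillator. We prove that no state remains trapped, and that the rate does not depend on the anharmonic part.

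The paper is arranged as follows. Section \ref{s2} defines the model, and section \ref{s3} solves for the back reaction and gives the stability criterion. The main result is stated and derived in section \ref{s4} and discussed in section \ref{s5}. The estimates for the anharmonic case are proved in two appendices.

\section{Quantum geometrodynamics and a model with a radiation field}
\label{s2}

A Born-Oppenheimer expansion of the Wheeler-DeWitt equation leads to a functional Schr\"odinger equation for a quantum black hole in a semiclassical universe \cite{KMM,Marto}. As in those works, we describe the black hole by one variable $x$, with momentum $p$ and a negative kinetic term. However, we keep all the modes of the radiation. With $\hbar=1$ and the masses absorbed in the variables, the equation is
\begin{equation}
i\frac{\partial\Psi}{\partial t}=\left[-\frac{p^2}{2}+\frac{a}{2}x^2+V(x)+\frac12\int d\nu(\omega)\left(\pi_\omega^2+\omega^2y_\omega^2\right)+xB\right]\Psi,\qquad B=\int d\nu(\omega)\,y_\omega .
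\label{model}
\end{equation}
Here $a$ is real, and the modes are normalised by $[\int f y\,d\nu,\int \tilde f\pi\,d\nu]=i\int f\tilde f\,d\nu$. The model of \cite{KMM,Marto} is the case
\begin{equation}
a=\omega_x^2,\qquad V=0,\qquad d\nu=\frac{\mu^2}{m_{\rm Pl}m_y}\,\delta(\omega-\omega_y)\,d\omega .
\label{single}
\end{equation}
Our assumptions are the following.

\begin{enumerate}
\item The coupling is a nonzero positive measure $\nu$ on $(0,\infty)$, discrete or not, with $\int(1+\omega^{-2})\,d\nu<\infty$.

\item The potential $V$ is real, and $V$ and its first three derivatives are square integrable. Writing $V(x)=\int dk\,\hat V(k)e^{ikx}$, the numbers
\begin{equation}
v_j=\int dk\,|k|^j|\hat V(k)|,\qquad j=0,1,2,
\end{equation}
are then finite. The total potential can thus have any smooth shape on a bounded interval. For instance, it can contain a finite version of the wall at $x=0$ suggested in \cite{KMM}.

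\item The reference state is a Gaussian for the black hole times the Hawking state of \cite{KMM,Marto} in every mode,
\begin{equation}
\Psi_0\propto\exp\left(-\frac{\omega_x}{2}x^2-\frac12\int d\nu\,\omega\,c_\omega\,y_\omega^2\right),\qquad c_\omega=\coth\frac{\omega}{4T_H},
\end{equation}
where $\omega_x>0$ and $T_H\geq0$ is the Hawking temperature. The Hilbert space is the Fock space built on $\Psi_0$, with number operator $N$. We call the phase space translates of $\Psi_0$ coherent states. They span a dense subspace, and they include the initial state of \cite{Marto}. A general initial state $\Psi$ need be neither Gaussian nor factored.

\item When $V\neq0$, and only then, we assume that the radiation has a \emph{short memory}. This means that, for some $\gamma,\Lambda>0$,
\begin{equation}
\Gamma(t)\equiv\int d\nu\,\frac{\cos\omega t}{\omega^2}=\gamma\Lambda\,\kappa(\Lambda t),\qquad \int_0^\infty\kappa(u)\,du=1,\qquad|\kappa(u)|\leq\kappa_0e^{-u}\quad(u\geq0),
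\label{ohmic}
\end{equation}
and that
\begin{equation}
\Lambda\geq C_0\left(\gamma+|a|^{1/2}+v_0+v_2^{1/2}\right).
\label{short}
\end{equation}
The constant $C_0$ depends only on $\kappa_0$ and is fixed in appendix \ref{appA}.
\end{enumerate}

The basic example of (\ref{ohmic}) is a massless scalar field in three space dimensions, with $B$ the field smeared over a Gaussian profile of width of order $1/\Lambda$. In that case $d\nu=(2\gamma/\pi)\,\omega^2e^{-\omega^2/\Lambda^2}d\omega$ and $\kappa(u)=e^{-u^2/4}/\sqrt\pi$. Condition (\ref{short}) says that the cutoff lies above the other scales. For any given $a$, $V$ and $\gamma$, it holds for all large $\Lambda$.

Below, $\eta>0$ is arbitrarily small, and $C$ denotes constants which do not depend on time.

\section{Back reaction and the functional Schr\"odinger equation}
\label{s3}

Let us first take $V=0$ and mark the corresponding Heisenberg operators with the index $L$. The equations of motion are $\dot x=-p$, $\ddot x=ax+B$ and $\ddot y_\omega=-\omega^2y_\omega-x$. Eliminating the radiation, as in quantum Brownian motion \cite{CL}, gives
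\begin{equation}
B_L(t)=B_0(t)-\int_0^t ds\,\chi(t-s)x_L(s),\qquad \chi(t)=\int d\nu\,\frac{\sin\omega t}{\omega},
\label{BL}
\end{equation}
where $B_0(t)=\int d\nu\,(y_\omega\cos\omega t+\pi_\omega\omega^{-1}\sin\omega t)$. By assumption 1, $\chi$ is bounded and $\|B_0(t)\Psi_0\|^2\leq\int d\nu\,c_\omega/2\omega<\infty$. Let $G(t)$ be the response function, whose Laplace transform is $1/D(z)$, with
\begin{equation}
D(z)=z^2-a+\hat\chi(z),\qquad\hat\chi(z)=\int\frac{d\nu(\omega)}{z^2+\omega^2}.
\label{D}
\end{equation}
For $\xi=(x,p)$, the solution is
\begin{equation}
\xi_L(t)=M(t)\xi+n(t),\qquad
M=\begin{pmatrix}\dot G&-G\\-\ddot G&\dot G\end{pmatrix},\qquad
n(t)=\int_0^tds\,g(t-s)B_0(s),\qquad g=\begin{pmatrix}G\\-\dot G\end{pmatrix}.
\label{lin}
\end{equation}
The linear flow is canonical and invariant under time translations. Therefore, for $t\geq s$,
\begin{equation}
[\xi_L(t),x_L(s)]=[\xi_L(t-s),x]=i\,g(t-s).
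\label{comm}
\end{equation}

For $V\neq0$ we use the interaction picture, which also gives (\ref{model}) its precise meaning:
\begin{equation}
\xi(t)=U(t)^\dagger\xi_L(t)U(t),\qquad i\dot U=V(x_L(t))\,U,\qquad U(0)=1 .
\label{U}
\end{equation}
The unitary $U(t)$ exists because $V$ is bounded. Differentiating $U(s)^\dagger\xi_L(t)U(s)$ in $s$ and using (\ref{comm}), we obtain
\begin{equation}
\xi(t)=\xi_L(t)+\int_0^tds\,g(t-s)V'(x(s)).
\label{duhamel}
\end{equation}

\subsection{Stability}

The instabilities are the zeros of $D$ with ${\rm Re}\,z>0$. The variable $\lambda=-z^2$ maps this half plane onto $\mathbb C\setminus[0,\infty)$, and
\begin{equation}
D=\varphi(\lambda)-\lambda,\qquad\varphi(\lambda)=-a+\int\frac{d\nu}{\omega^2-\lambda}.
\end{equation}
The function $\varphi$ maps the upper half plane into itself, so we can use the Denjoy-Wolff theorem \cite{Shapiro}. It states that such a holomorphic map, other than the identity, has exactly one point $\lambda_*$ which is either an interior fixed point or a boundary fixed point with angular derivative at most one. Here $\lambda_*\neq\infty$, because $\varphi(iy)\to-a$ as $y\to\infty$. At a real point the angular derivative is
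\[
\lim_{y\downarrow0}\frac{{\rm Im}\,\varphi(\lambda+iy)}{y}=\int\frac{d\nu}{(\omega^2-\lambda)^2}.
\]

On $(-\infty,0)$ the function $\varphi(\lambda)-\lambda$ is strictly convex, and it tends to $+\infty$ as $\lambda\to-\infty$. It therefore has at most two zeros there, counted with multiplicity. The leftmost one has $\varphi'\leq1$, so it must be $\lambda_*$. This leaves three possibilities.
\begin{itemize}
\item If ${\rm Im}\,\lambda_*>0$, the unstable zeros are one complex conjugate pair. They are simple, since $\varphi'(\lambda_*)\neq1$ by the Schwarz lemma.
\item If $\lambda_*<0$, there are one or two unstable zeros, and they are real.
\item If $\lambda_*\geq0$, there are none.
\end{itemize}
Let $h_1\geq h_2\geq0$ be the real parts of the unstable zeros, with the value $0$ for each missing zero, and define
\begin{equation}
h=h_1+h_2=\sum_{D(z)=0,\ {\rm Re}\,z>0}{\rm Re}\,z .
\label{h}
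\end{equation}
We have shown that
\begin{equation}
h=0\quad\Longleftrightarrow\quad\text{some }\lambda\geq0\text{ satisfies}\quad\int\frac{d\nu}{(\omega^2-\lambda)^2}\leq1\quad\text{and}\quad\lambda+a=\int\frac{d\nu}{\omega^2-\lambda}.
\label{crit}
\end{equation}

For the single mode (\ref{single}), the fixed points solve $(\lambda+\omega_x^2)(\omega_y^2-\lambda)=\mu^2/m_{\rm Pl}m_y$. Both roots are real and nonnegative, so that $h=0$, exactly when
\begin{equation}
\omega_x\leq\omega_y,\qquad\omega_x\omega_y\leq\frac{|\mu|}{\sqrt{m_{\rm Pl}m_y}}\leq\frac{\omega_x^2+\omega_y^2}{2}.
\label{window}
\end{equation}
For the parameters of \cite{Marto} this reads $1\leq|\mu|\lesssim158$, which is the stabilisation by back reaction observed there.

Suppose instead that $\nu$ has a continuous positive density on $(0,\infty)$ and that $\int d\nu/\omega^4=\infty$, as for the massless field above. The first integral in (\ref{crit}) then diverges for every $\lambda\geq0$. Hence $h>0$ for every $a$, every coupling strength and every cutoff.

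\subsection{Growth of the fluctuations}

On ${\rm Re}\,z\geq\eta$ we have $1/D-1/z^2=O(|z|^{-4})$ at infinity. Moving the Laplace inversion contour to ${\rm Re}\,z=\eta$ gives
\begin{equation}
G(t)=\sum_{{\rm Re}\,z>0}{\rm Res}\,\frac{e^{zt}}{D(z)}+O(e^{\eta t}),
\label{res}
\end{equation}
and this relation may be differentiated twice. If $h_1>h_2$, the leading zero is real and simple, and it cancels in $h_1G-\dot G$. In all cases, therefore, $h_1G-\dot G$ and its derivative are $O(e^{(h_2+\eta)t})$.

Any observable $w$ linear in the canonical variables obeys the Fock space bound $\|w\Psi\|\leq2\|w\Psi_0\|\,\|(N+1)^{1/2}\Psi\|$. Since $V'$ is bounded, (\ref{lin}) and (\ref{duhamel}) give, whenever $\langle N\rangle<\infty$,
\begin{equation}
\|x(t)\Psi\|\leq Ce^{(h_1+\eta)t},\qquad\|q(t)\Psi\|\leq Ce^{(h_2+\eta)t},\qquad q\equiv p+h_1x .
\label{moments}
\end{equation}

We shall use the following fact twice. Let $G_0$ be the sum of the residues of $e^{zt}/D$ at two zeros $z_1,z_2$, or the residue at one double zero, and let $g_0$ and $M_0$ be formed from $G_0$ as in (\ref{lin}). The function $G_0$ solves $(\partial_t-z_1)(\partial_t-z_2)G_0=0$ and is not a single exponential. Thus $G_0$ and $\dot G_0$ are independent solutions, and their Wronskian is
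\begin{equation}
\det M_0(t)=d\,e^{(z_1+z_2)t},\qquad d\neq0 .
\label{wr}
\end{equation}

\section{Entropy, entanglement and the Page curve}
\label{s4}

The reduced density matrix of the black hole is defined by ${\rm tr}\,(\rho_{Bh}(t)e^{i\zeta\cdot\xi})=\langle\Psi|e^{i\zeta\cdot\xi(t)}|\Psi\rangle$ for $\zeta\in\mathbb R^2$. The total state is pure, so the black hole and the radiation have the same entropy
\begin{equation}
S(t)=-{\rm tr}\left(\rho_{Bh}(t)\log\rho_{Bh}(t)\right).
\end{equation}

\medskip
\noindent\textbf{Main result.} \emph{Under assumptions 1--3, suppose either that $V=0$, or that the radiation has a short memory in the sense of (\ref{ohmic}) and (\ref{short}). Then, for every normalised initial state $\Psi$ with $\langle N\rangle<\infty$,}
\begin{equation}
\lim_{t\to\infty}\frac{S(t)}{t}=h,
\label{main}
\end{equation}
\emph{where $h$ is given by (\ref{h}) and is independent of $V$, $\Psi$ and $T_H$. The bound $\liminf S(t)/t\geq h$ holds for every normalised $\Psi$. The rate vanishes exactly under condition (\ref{crit}), and for a short memory $h\geq\gamma/2>0$.}
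\medskip

We derive this in three steps.

\subsection{Coherent states and a quadratic potential}

For $V=0$ and coherent $\Psi$, the state $\rho_{Bh}$ is Gaussian. By (\ref{lin}), its covariance matrix is
\begin{equation}
\Sigma(t)=M\Sigma_0M^T+\int\frac{d\nu}{2\omega}\left(c_\omega^{-1}\,{\rm Re}f_\omega\,{\rm Re}f_\omega^T+c_\omega\,{\rm Im}f_\omega\,{\rm Im}f_\omega^T\right),\qquad f_\omega=\int_0^tds\,g(t-s)e^{i\omega s},
\label{cov}
\end{equation}
with $\Sigma_0={\rm diag}(1/2\omega_x,\ \omega_x/2)$. The standard formulas for Gaussian states \cite{HW} give the entropy and the purity at all times:
\begin{equation}
S=\left(\Delta+\tfrac12\right)\log\left(\Delta+\tfrac12\right)-\left(\Delta-\tfrac12\right)\log\left(\Delta-\tfrac12\right),\qquad{\rm tr}\,\rho_{Bh}^2=\frac1{2\Delta},\qquad\Delta=\sqrt{\det\Sigma}.
\label{gauss}
\end{equation}

Strictly inside the single mode window (\ref{window}), the motion has two distinct real frequencies $\Omega_1<\Omega_2$. Then $S$ is a continuous periodic function of the two phases $\Omega_1t$ and $\Omega_2t$, and it vanishes at $t=0$. It consequently returns arbitrarily close to zero, and to each of its other values, infinitely often. For the parameters of \cite{Marto}, with $\mu=1.01$, one has $\Omega_1^2\approx0.0201$ and $2\pi/\Omega_1\approx44$, in agreement with the cycle of length about $40$ reported there.

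We now show that, for any $\nu$,
\begin{equation}
\Delta(t)\geq e^{(h-\eta)t}\qquad\text{for all large }t .
\label{lower}
\end{equation}
If there is no unstable zero, this follows from $\Delta\geq1/2$. If there are two, (\ref{cov}) gives $\Delta\geq|\det M|/2$. By (\ref{res}) and (\ref{wr}), $\det M=d\,e^{ht}+O(e^{(h_1+2\eta)t})$, and (\ref{lower}) follows on taking $2\eta<h_2$.

If there is exactly one unstable zero, it is $z=h$. Consider the observables
\begin{equation}
w_1=p+hx-\int d\nu\,\frac{\pi_\omega-hy_\omega}{h^2+\omega^2},\qquad w_2=x+\frac{B}{\hat\chi(h)},
\end{equation}
where $\hat\chi(h)>0$ because $\nu\neq0$. The equations of motion give $\dot w_1=-hw_1+D(h)x=-hw_1$, so $\|w_1(t)\Psi_0\|=Ce^{-ht}$. By (\ref{lin}) and (\ref{res}), $x_L(t)\Psi_0$ equals $e^{ht}$ times a fixed vector, up to $O(e^{\eta t})$. Moreover,
\[
\int_0^tds\,\chi(t-s)e^{hs}=\hat\chi(h)e^{ht}+O(1).
\]
Equation (\ref{BL}) then shows that the growing term cancels in $w_2$, so $\|w_2(t)\Psi_0\|\leq Ce^{\eta t}$.

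Write the equal time commutators as $[\xi_j,w_k]=i\,\mathcal C_{jk}$, so that $|\det\mathcal C|=1$, and let $\Sigma_w$ be the covariance matrix of $(w_1,w_2)$. The uncertainty relation, applied to all real combinations of the $\xi_j$ and of the $w_k$, says that $\|\Sigma^{-1/2}\mathcal C\,\Sigma_w^{-1/2}\|\leq2$. Taking determinants,
\begin{equation}
1\leq4\Delta\sqrt{\det\Sigma_w}\leq C\Delta\,e^{(\eta-h)t}.
\end{equation}
Since $\eta$ is arbitrary, this completes the derivation of (\ref{lower}).

These bounds also determine the squeezing parameter $r$, defined by writing the eigenvalues of $\Sigma$ as $\Delta e^{\pm2r}$. Equations (\ref{moments}) and (\ref{lower}) give $\Delta=e^{ht+o(t)}$. The larger eigenvalue is $e^{2h_1t+o(t)}$. Its upper bound comes from (\ref{moments}), and its lower bound comes from (\ref{res}) and (\ref{cov}) if $h_1>h_2$, or from (\ref{lower}) if $h_1=h_2$. Hence
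\begin{equation}
\lim_{t\to\infty}\frac{r(t)}{t}=\frac{h_1-h_2}{2}.
\label{squeeze}
\end{equation}

\subsection{Escape from an anharmonic potential}

Assume now a short memory. Integrating by parts in (\ref{BL}) produces the force $+\int_0^t\Gamma(t-s)\dot x(s)\,ds$ in the equation for $\ddot x$. This is a friction with the opposite sign. An instantaneous force $\gamma\dot x$ would expand classical phase space areas at the rate $\gamma$ in any potential. The appendices prove a quantum version of this property, with the memory included.

In appendix \ref{appA} we find a number $\theta$ such that
\begin{equation}
\gamma/2\leq\theta\leq3\gamma/2,\qquad\theta\leq h,\qquad h_2\leq\theta/2 .
\label{theta}
\end{equation}
In appendix \ref{appB} we prove that, for coherent $\Psi$ and any operator $A=\int d^2\zeta\,\hat A(\zeta)e^{i\zeta\cdot\xi}$ with $(1+|\zeta|)\hat A\in L^1\cap L^2$,
\begin{equation}
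|{\rm tr}\,(\rho_{Bh}(t)A)|\leq Ce^{-7\theta t/16}\,\big\|(1+|\zeta|)\hat A\big\|_{2}+Ce^{-\Lambda t/4}\,\big\||\zeta|\hat A\big\|_{1},
\label{key}
\end{equation}
where $C$ does not depend on $A$.

We apply this to
\begin{equation}
A=F(q/\ell)\,V(x)^2\,F(q/\ell),\qquad F(s)=e^{-s^2},\qquad\ell\geq1 .
\end{equation}
Each of the three factors is a superposition of operators $e^{i\zeta\cdot\xi}$, with a weight whose absolute mass and first moment are bounded uniformly in $\ell$. Hence $\|(1+|\zeta|)\hat A\|_1\leq C$.

By Plancherel's formula, $\|(1+|\zeta|)\hat A\|_2$ is bounded by a constant times the sum of the Hilbert-Schmidt norms of $A$, $[x,A]$ and $[q,A]$. Because $[x,q]=i$, the commutators only differentiate the factors of $A$. The Hilbert-Schmidt norm of a product $F_1(q/\ell)F_2(x)$ is $(\ell/2\pi)^{1/2}\|F_1\|_2\|F_2\|_2$, and both $V^2$ and $VV'$ are square integrable. Therefore $\|(1+|\zeta|)\hat A\|_2\leq C\ell^{1/2}$.

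Choose $\ell=e^{3\theta t/4}$, so that (\ref{key}) gives ${\rm tr}\,(\rho_{Bh}A)\leq Ce^{-\theta t/16}$. Using $1-F(s)\leq|s|$, together with (\ref{moments}) and (\ref{theta}), we find
\begin{equation}
\|\dot U(t)\Psi\|=\|V(x(t))\Psi\|\leq\left[{\rm tr}\,(\rho_{Bh}A)\right]^{1/2}+\frac{v_0}{\ell}\|q(t)\Psi\|\leq Ce^{-\theta t/32}.
\end{equation}
The right hand side is integrable, so $U(t)\Psi$ converges, as in Cook's method of scattering theory. The coherent states span a dense subspace and $U(t)$ is unitary. Consequently,
\begin{equation}
\Psi_+=\lim_{t\to\infty}U(t)\Psi\quad\text{exists in norm for every state }\Psi .
\label{wave}
\end{equation}
In other words, every state eventually evolves as if $V$ were absent. For $V=0$, statement (\ref{wave}) holds trivially, for any $\nu$.

\subsection{General states}

Gaussian states maximise the entropy at fixed covariance \cite{HW}, and the entropy in (\ref{gauss}) is at most $1+\log\Delta$. The change from $(x,p)$ to $(x,q)$ has unit determinant. Thus, when $\langle N\rangle<\infty$, (\ref{moments}) gives
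\begin{equation}
S(t)\leq1+\log\left(\|x(t)\Psi\|\,\|q(t)\Psi\|\right)\leq(h+2\eta)t+C .
\label{upper}
\end{equation}

For the lower bound we may assume $h>0$. Fix $0<h'<h$, and let $\Pi_t$ be any projections in $L^2(\mathbb R)$ of rank at most $e^{h't}$. Let $\Pi_t^L$ be the projection on the full Hilbert space obtained by replacing $\xi$ with $\xi_L(t)$ in $\Pi_t$. For a coherent state $\Phi$, the Cauchy-Schwarz inequality, the purity in (\ref{gauss}) and the bound (\ref{lower}) give
\begin{equation}
\|\Pi_t^L\Phi\|^2\leq\left(\frac{e^{h't}}{2\Delta(t)}\right)^{1/2}\longrightarrow0 .
\end{equation}
By density, $\Pi_t^L\Phi\to0$ for every vector $\Phi$. Using (\ref{wave}), we obtain for every initial state
\begin{equation}
\left[{\rm tr}\,(\rho_{Bh}(t)\Pi_t)\right]^{1/2}=\|\Pi_t^LU(t)\Psi\|\leq\|\Pi_t^L\Psi_+\|+\|U(t)\Psi-\Psi_+\|\longrightarrow0 .
\label{rank}
\end{equation}

Now let $\Pi_t$ project on the eigenvalues of $\rho_{Bh}(t)$ which exceed $e^{-h't}$. There are at most $e^{h't}$ of them, and the other eigenvalues contribute
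\begin{equation}
S(t)\geq h't\left[1-{\rm tr}\,(\rho_{Bh}(t)\Pi_t)\right].
\end{equation}
Hence $\liminf S(t)/t\geq h'$. Letting $h'\to h$ and using (\ref{upper}) proves (\ref{main}). The last assertions of the main result are (\ref{crit}) and (\ref{theta}).

\section{Conclusions}
\label{s5}

We have obtained the exact growth rate of the von Neumann entropy in the indefinite oscillator model, for a whole field of radiation and for non-Gaussian states. For coherent states and a quadratic potential, (\ref{cov}) and (\ref{gauss}) give the entropy at every time, and (\ref{squeeze}) gives the rate of squeezing. For a massless field with a short memory, the rate is positive and is unchanged by localised deformations of the potential. This confirms, for the entropy rate, the expectation of \cite{KMM} that such details do not matter.

The result also settles the status of the Page curve in this class of models. With one stable mode, the entropy falls because the motion is recurrent. With the massless field it tends to infinity for every initial state, although the evolution is unitary. By contrast, a damped oscillator with a positive kinetic term can display a Page-like curve \cite{Glatthard}.

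These statements concern the model, in which $x$ is unbounded, and they do not imply information loss for real black holes. They are also asymptotic, so they do not exclude temporary decreases of the entropy. The following questions remain open:
\begin{itemize}
\item can the short memory condition be removed when $V\neq0$?
\item is the correction to $S=ht$ bounded for smooth initial states and anharmonic potentials?
\item can a hard wall at $x=0$, or a coupling which switches off there, restore a Page curve?
\end{itemize}

\appendix

\section{Response function for a short memory}
\label{appA}

In this appendix we split $G$ into a part with two poles and a small, rapidly decaying remainder. Since $\chi=-\dot\Gamma$, equation (\ref{ohmic}) gives
\begin{equation}
D(z)=z^2+\Omega^2-\gamma z\,\hat\kappa(z/\Lambda),\qquad\Omega^2=\Gamma(0)-a ,
\end{equation}
where $\hat\kappa$ is the Laplace transform of $\kappa$, and $\Omega^2$ may have either sign. This formula continues $D$ analytically to ${\rm Re}\,z>-\Lambda$. On ${\rm Re}\,z\geq-\Lambda/2$ we have
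\begin{equation}
|\hat\kappa(z/\Lambda)|\leq2\kappa_0,\qquad|\hat\kappa(z/\Lambda)-1|\leq4\kappa_0|z|/\Lambda .
\end{equation}

Notice that $\kappa_0\geq1$. Put $\delta=1/(32\kappa_0)$ and $C_0=2\kappa_0\delta^{-4}$, with no attempt at optimisation. Since $|\Omega^2|\leq|a|+\kappa_0\gamma\Lambda$, condition (\ref{short}) implies
\begin{equation}
\gamma\leq\delta^2\Lambda,\qquad|\Omega|\leq\delta^2\Lambda,\qquad v_0\leq\Lambda/8,\qquad v_2\leq\delta^2\Lambda^2 .
\label{small}
\end{equation}
For ${\rm Re}\,z\geq-\Lambda/2$ and $|z|\geq\delta\Lambda$, it follows that
\begin{equation}
|z^2+\Omega^2|\geq|z|^2/2,\qquad|\gamma z\hat\kappa|\leq|z|^2/16,\qquad|D|\geq|z|^2/4 .
\end{equation}
By Rouch\'e's theorem, $D$ has exactly two zeros $z_1,z_2$ in ${\rm Re}\,z\geq-\Lambda/2$, both in the disc $|z|<\delta\Lambda$. They are real or complex conjugate. The argument principle and an integration by parts give
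\begin{equation}
\theta\equiv z_1+z_2=-\frac1{2\pi i}\oint_{|z|=\delta\Lambda}dz\,\log\left(1-\frac{\gamma z\,\hat\kappa(z/\Lambda)}{z^2+\Omega^2}\right).
\end{equation}
With $\hat\kappa$ replaced by $1$, the right hand side is the sum of the roots of $z^2-\gamma z+\Omega^2$, namely $\gamma$. The replacement changes the logarithm by at most $16\kappa_0\gamma/\Lambda$, so $|\theta-\gamma|\leq16\kappa_0\delta\gamma=\gamma/2$. The numbers $h_1,h_2$ are the positive parts of ${\rm Re}\,z_1,{\rm Re}\,z_2$, and (\ref{theta}) follows.

Let $G_0$ be the sum of the residues of $e^{zt}/D$ at $z_1,z_2$. Shifting the inversion contour gives $G=G_0+R$ for $t\geq0$, with
\begin{equation}
R(t)=\frac1{2\pi i}\int_{{\rm Re}\,z=-\Lambda/2}dz\,e^{zt}\left(\frac1{D(z)}-\frac1{z^2+\Omega^2}\right).
\end{equation}
The bracket is bounded by $8\gamma|\hat\kappa|\,|z|^{-3}$, and $\int|z|^{-3}|dz|=8/\Lambda^2$ on this line. Also, $\hat\kappa$ is square integrable on the line, so the integral still converges absolutely after two time derivatives. Hence
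\begin{equation}
|R(t)|\leq21\kappa_0\gamma\Lambda^{-2}e^{-\Lambda t/2},\qquad|\dot R(t)|+|\ddot R(t)|\leq Ce^{-\Lambda t/2}.
\label{R}
\end{equation}
We write correspondingly $g=g_0+g_R$ and $M=M_0+M_R$. Finally, $v_1^2\leq v_0v_2$ and (\ref{small}) give
\begin{equation}
\epsilon\equiv\frac{v_2}{2}|R(0)|+2v_1^2\int_0^\infty ds\,|R(s)|e^{2v_0s}\leq\frac{21\kappa_0\gamma}{\Lambda^2}\left(\frac{v_2}2+\frac{8v_1^2}{\Lambda}\right)\leq\frac{\gamma}{32}\leq\frac\theta{16}.
\label{eps}
\end{equation}

\section{Wigner function time evolution}
\label{appB}

In this appendix we prove (\ref{key}). The starting point is the Dyson series in Weyl operators, as in \cite{Maassen,Spohn}. Bounding its terms separately would cost a factor $e^{2v_0t}$, which is too large. Instead we resum the series into an almost unitary evolution on phase space. Term by term bounds are used only where they are compensated by the decay of $R$.

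\subsection{The Dyson series}

For a bounded operator $O$, with $V_\tau=V(x_L(\tau))$,
\begin{equation}
U(t)^\dagger OU(t)=\sum_{m\geq0}i^m\int_{0<\tau_1<\dots<\tau_m<t}d^m\tau\,[V_{\tau_1},[\dots[V_{\tau_m},O]\dots]] .
\end{equation}
If $X,Y$ are linear observables with $[Y,X]=i\beta$, the Weyl relations give $[e^{iX},e^{iY}]=\sum_{\sigma=\pm1}\sigma e^{i\sigma\beta/2}e^{i(X+Y)}$. We call $\alpha=(\tau,k,\sigma)$ a vertex and write
\begin{equation}
\int d\alpha=\sum_{\sigma=\pm1}i\sigma\int d\tau\,dk\,\hat V(k),\qquad\int_s^t\mathcal D\alpha=\sum_{m\geq0}\int_{s<\tau_1<\dots<\tau_m<t}d\alpha_1\cdots d\alpha_m .
\end{equation}
The total variation of the second measure is $e^{2v_0(t-s)}$. All the rearrangements below are therefore absolutely convergent.

A coherent state is a product of a black hole state, with a Gaussian Wigner function $W_0(u)$, $u\in\mathbb R^2$, and a Gaussian radiation state. In the expectation value of a Weyl operator, $n(\tau)$ can thus be replaced by a classical Gaussian process with the same mean and symmetrised covariance. This process has continuous paths, by its integral form (\ref{lin}). Denoting its average by $\mathbb E$ and using (\ref{comm}), we obtain
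\begin{equation}
{\rm tr}\,(\rho_{Bh}(t)A)=\mathbb E\int d^2u\,W_0(u)\int d^2\zeta\,\hat A(\zeta)\int_0^t\mathcal D\alpha\;e^{i\Theta},
\label{dyson}
\end{equation}
\begin{equation}
\Theta=\zeta\cdot[M(t)u+n(t)]+\sum_jk_j[M(\tau_j)u+n(\tau_j)]_1+\frac12\sum_j\sigma_jk_j\Big[\zeta\cdot g(t-\tau_j)+\sum_{l>j}k_lG(\tau_l-\tau_j)\Big],
\end{equation}
where $[\,\cdot\,]_1$ is the first component.

Put $b(s)=M_0(0)^{-1}g_0(-s)$. Then $g_0(\tau-s)=M_0(\tau)b(s)$, since both sides solve the same first order linear system in $\tau$ and agree at $\tau=0$. Define unitary operators on $L^2(\mathbb R^2)$ by
\begin{equation}
(K_\alpha f)(u)=e^{ik[M_0(\tau)u]_1}f\left(u+\tfrac12\sigma k\,b(\tau)\right).
\end{equation}
Applied to $e_\zeta(u)=e^{i\zeta\cdot M_0(t)u}$, the product $K_{\alpha_1}\cdots K_{\alpha_m}$ reproduces exactly the terms of $\Theta$ containing $M_0$, $g_0$ and $G_0$. Therefore
\begin{equation}
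e^{i\Theta}=e^{i\zeta\cdot n(t)}\,e^{i\zeta\cdot M_R(t)u}\,e^{i\sum_j\phi_j}\,e^{i\sum_j\psi_j}\,Z_{n_1}\,(K_{\alpha_1}\cdots K_{\alpha_m}e_\zeta)(u),
\label{split}
\end{equation}
where $n_1=[n]_1$ and
\begin{equation}
\phi_j=k_j[M_R(\tau_j)u]_1,\qquad\psi_j=\tfrac12\sigma_jk_j\,\zeta\cdot g_R(t-\tau_j),
\end{equation}
\begin{equation}
Z_J=\exp\Big(i\sum_jk_jJ(\tau_j,\sigma_j)+\frac i2\sum_{j<l}\sigma_jk_jk_lR(\tau_l-\tau_j)\Big).
\end{equation}
Here the source $J(\tau,\sigma)$ is any real function continuous in $\tau$.

\subsection{An almost unitary evolution}

We claim that, for every source $J$ and all $s\leq t$,
\begin{equation}
T(s,t;J)\equiv\int_s^t\mathcal D\alpha\,Z_J\,K_{\alpha_1}\cdots K_{\alpha_m}\qquad\text{satisfies}\qquad\|T(s,t;J)\|\leq e^{\epsilon(t-s)} .
\label{T}
\end{equation}
Fix $t$, and let $\mathcal N(s)$ be the supremum of $\|T(\tau,t;J)\|$ over all $J$ and all $\tau\in[s,t]$. This function is nonincreasing, and it is at most $e^{2v_0(t-s)}$.

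We first estimate the effect of adding a function $\tilde J(\tau)$ to the source. We use the identity
\begin{equation}
\prod_{j=1}^me^{i\beta_j}=1+\sum_{l=1}^m\left(e^{i\beta_l}-1\right)\prod_{j<l}e^{i\beta_j}
\label{tele}
\end{equation}
with $\beta_j=k_j\tilde J(\tau_j)$. In the term with index $l$, the vertices after $l$ sum to $T(\tau_l,t;J')$, where $J'(\tau,\sigma)=J(\tau,\sigma)+\frac12\sum_{j\leq l}\sigma_jk_jR(\tau-\tau_j)$. Its norm is at most $\mathcal N(s)$. The vertices before $l$ have total variation $e^{2v_0(\tau_l-s)}$. Hence
\begin{equation}
\|T(s,t;J+\tilde J)-T(s,t;J)\|\leq2v_1\,\mathcal N(s)\int_s^td\tau\,|\tilde J(\tau)|\,e^{2v_0(\tau-s)} .
\label{lip}
\end{equation}

Next we separate the earliest vertex $\alpha=(\tau,k,\sigma)$ in (\ref{T}):
\begin{align}
T(s,t;J)&=1+\int_{s<\tau<t}d\alpha\,e^{ikJ(\tau,\sigma)}K_\alpha\,T\left(\tau,t;J+\tfrac12\sigma kR(\cdot-\tau)\right)\nonumber\\
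&=1+\int_s^td\tau\left[\mathcal L_\tau T(\tau,t;J)+E_\tau\right],
\label{volterra}
\end{align}
where $\mathcal L_\tau=\sum_\sigma i\sigma\int dk\,\hat V(k)e^{ikJ(\tau,\sigma)}K_\alpha$. The term $E_\tau$ accounts for the change of source, and (\ref{lip}) gives
\begin{equation}
\|E_\tau\|\leq2v_1^2\,\mathcal N(\tau)\int_0^\infty ds\,|R(s)|e^{2v_0s}.
\end{equation}

The operator $\mathcal L_\tau$ is nearly anti-Hermitian. Indeed, $[M_0(\tau)b(\tau)]_1=G_0(0)=-R(0)$, and so
\begin{equation}
K_{(\tau,k,\sigma)}^\dagger=e^{-i\sigma k^2R(0)/2}K_{(\tau,-k,\sigma)} .
\end{equation}
Since $\hat V(k)^*=\hat V(-k)$ and $J$ is real,
\begin{equation}
\mathcal L_\tau+\mathcal L_\tau^\dagger=\sum_\sigma i\sigma\int dk\,\hat V(k)e^{ikJ(\tau,\sigma)}\left(1-e^{-i\sigma k^2R(0)/2}\right)K_\alpha,\qquad\|\mathcal L_\tau+\mathcal L_\tau^\dagger\|\leq v_2|R(0)| .
\end{equation}

For a unit vector $f$, put $f_s=T(s,t;J)f$. Differentiating $\|f_s\|^2$ with the help of (\ref{volterra}) gives, for almost every $s$,
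\begin{equation}
-\frac{d}{ds}\|f_s\|\leq\frac{v_2}2|R(0)|\,\|f_s\|+\|E_s\|\leq\epsilon\,\mathcal N(s).
\end{equation}
Integrating and taking suprema, we get $\mathcal N(s)\leq1+\epsilon\int_s^t\mathcal N(\tau)\,d\tau$. Gronwall's inequality now proves (\ref{T}).

\subsection{The initial and final times}

It remains to treat the factors in (\ref{split}) which depend on $u$ or $\zeta$ through $R$. We first replace $e^{i\zeta\cdot M_R(t)u}$ by $1$. By (\ref{R}), the error in (\ref{dyson}) is at most
\begin{equation}
Ce^{(2v_0-\Lambda/2)t}\,\big\||u|W_0\big\|_1\,\big\||\zeta|\hat A\big\|_1 .
\end{equation}
Since $2v_0\leq\Lambda/4$, this gives the second term of (\ref{key}).

We then apply (\ref{tele}) to the phases $\phi_j$. In the term with index $l$ we apply it again, in the reverse order, to the phases $\psi_j$ with $j>l$. The result is
\begin{equation}
e^{i\sum_j\phi_j}e^{i\sum_j\psi_j}=\sum_{0\leq l<l'\leq m+1}P_l(u)\,Q_{ll'}(\zeta),
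\end{equation}
\begin{equation}
P_l=\left(e^{i\phi_l}-1\right)\prod_{j<l}e^{i\phi_j},\qquad Q_{ll'}=\left(e^{i\psi_{l'}}-1\right)\prod_{j\leq l\ {\rm or}\ j>l'}e^{i\psi_j},
\end{equation}
where the respective bracket is replaced by $1$ if $l=0$ or $l'=m+1$. In those cases the factor has modulus one. Otherwise (\ref{R}) gives
\begin{equation}
|P_l|\leq C|k_l|\,|u|\,e^{-\Lambda\tau_l/2},\qquad|Q_{ll'}|\leq C|k_{l'}|\,|\zeta|\,e^{-\Lambda(t-\tau_{l'})/2}.
\label{PQ}
\end{equation}

Fix the outer vertices, those with $j\leq l$ or $j\geq l'$, and put $\tau_0=0$ and $\tau_{m+1}=t$. Neither $P_l$ nor $Q_{ll'}$ depends on the inner vertices. Summing over the number and the values of the inner vertices therefore gives $T(\tau_l,\tau_{l'};J')$, with
\begin{equation}
J'(\tau,\sigma)=n_1(\tau)+\frac12\sum_{j\leq l}\sigma_jk_jR(\tau-\tau_j)+\frac\sigma2\sum_{j\geq l'}k_jR(\tau_j-\tau).
\end{equation}
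This source is real and independent of $u$ and $\zeta$, so (\ref{T}) applies. Apart from $P_l$ and $Q_{ll'}$, the outer vertices contribute only unitary operators and constant phases.

The whole operator product thus has norm at most $e^{\epsilon t}$. It acts on the function
\begin{equation}
H(u)=\int d^2\zeta\,\hat A(\zeta)\,Q_{ll'}(\zeta)\,e^{i\zeta\cdot n(t)}e^{i\zeta\cdot M_0(t)u},\qquad\|H\|_2=2\pi|d|^{-1/2}e^{-\theta t/2}\,\|\hat AQ_{ll'}\|_2 ,
\end{equation}
whose norm follows from Plancherel's formula and (\ref{wr}). By the Cauchy-Schwarz inequality in $u$, each choice of outer vertices contributes at most
\begin{equation}
Ce^{(\epsilon-\theta/2)t}\,\|W_0P_l\|_2\,\|\hat AQ_{ll'}\|_2 .
\end{equation}

Finally we integrate over the outer vertices in total variation, using (\ref{PQ}). Let $I=2v_1\int_0^\infty e^{(2v_0-\Lambda/2)s}ds$, which is finite by (\ref{small}). The sum of all contributions is at most
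\begin{equation}
Ce^{(\epsilon-\theta/2)t}\left(\|W_0\|_2+I\,\big\||u|W_0\big\|_2\right)\left(\|\hat A\|_2+I\,\big\||\zeta|\hat A\big\|_2\right).
\end{equation}
This bound is the same for every path $n$, so it survives the average $\mathbb E$. By (\ref{eps}), $\epsilon-\theta/2\leq-7\theta/16$, and (\ref{key}) is proved.

\end{document}
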